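\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\W{\mathbb W}
\def\P{\mathbb P}\def\Q{\mathbb Q}\def\L{\mathscr L}
\def\d{{\rm d}}\def\e{{\rm e}}\def\Ent{{\rm Ent}}\def\Ric{{\rm Ric}}
\def\<{\langle}\def\>{\rangle}\def\vv{\varepsilon}

\title{\bf Optimality up to a Constant of the Heat Flow Transport
on Manifolds and for Non-Convex Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The heat flow transport of Otto--Villani and Kim--Milman is shown to be optimal
for the quadratic cost up to a factor independent of the transported measure.
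This holds on every compact weighted Riemannian manifold without boundary, and
for non-convex potentials on $\R^d$ under a log-Sobolev inequality. The factor
is a numerical constant on all round spheres and standard tori. On $\R^d$ it is
determined by the log-Sobolev constant and a Dini modulus of the drift, so it
involves neither the dimension nor a curvature bound.
\end{abstract}

\section{Introduction}

Let $M$ be a complete connected Riemannian manifold with distance $\rho$, and
let $V\in C^\infty(M)$ be such that $\mu(\d x):=\e^{-V(x)}\d x$ is a probability
measure. Let $P_t$ be the diffusion semigroup generated by
$L:=\Delta-\nabla V\cdot\nabla$. Denote by $\mathscr P_2$ the set of probability
measures on $M$ with finite second moment, and by $\W_2$ the quadratic
Wasserstein distance. For $\nu\in\mathscr P_2$ and $t>0$, write
$\nu_t:=P_t^*\nu=f_t\mu$, and consider the ODE
\begin{equation}\label{ODE}
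\frac{\d}{\d t}X_t=-u_t(X_t),\qquad u_t:=\nabla\log f_t,\qquad \L_{X_t}=\nu_t,
\end{equation}
where $\L_{X_t}$ is the law of $X_t$. The pair of end points $(X_0,X_\infty)$ is
a coupling of $\nu$ and $\mu$, called the \emph{heat flow transport}. For regular
$\nu$ it is given by a map, $X_\infty=S(X_0)$. Its cost is at least
$\W_2(\nu,\mu)$. The question studied here is whether, conversely,
\begin{equation}\label{Q}
\big(\E[\rho(X_0,X_\infty)^2]\big)^{\frac12}\le C\,\W_2(\nu,\mu),
\qquad\nu\in\mathscr P_2,
\end{equation}
for a constant $C$ which does not depend on $\nu$.

The flow \eqref{ODE} was used by Otto and Villani \cite{OV} to deduce
Talagrand's inequality from the log-Sobolev inequality, and by Kim and Milman
\cite{KM} to extend Caffarelli's contraction theorem. It has become a standard
substitute for the optimal map, on $\R^d$ and on manifolds, see \cite{MS,FMS}.
It is also the probability flow ODE of diffusion models \cite{Song}, and the
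flow behind density-equalizing maps \cite{GN}.

Let us summarize what is known about its cost. Tanana \cite{Ta} showed that $S$
can differ from the optimal map. For the standard Gaussian measure $\mu$,
optimality was conjectured in \cite{KRCO} with numerical support, and disproved
by Lavenant and Santambrogio \cite{LS}. So \eqref{Q} fails for $C=1$, which
leaves the problem of how large the loss can be. In the positive direction, set
$$H_t:=\Ent(\nu_t|\mu)=\mu(f_t\log f_t),\qquad I_t:=\nu_t(|u_t|^2).$$
By \cite{OV}, a log-Sobolev inequality with constant $\lambda$ bounds the left
side of \eqref{Q} by
$\int_0^\infty\sqrt{I_t}\,\d t\le\sqrt{2\Ent(\nu|\mu)/\lambda}$. For the
Ornstein--Uhlenbeck semigroup, Chewi, Eichinger and Pooladian \cite{CEP} have
recently obtained a near-Lipschitz stability estimate for the flow map, by means
of a Fisher information bound which has the correct order at each fixed time.

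No estimate of the length $\int_0^\infty\sqrt{I_t}\,\d t$ can give \eqref{Q},
because the length is not controlled by $\W_2$ even on the circle (Example
\ref{EX}). One has to find cancellations between different time scales along a
deterministic flow. For a general manifold or potential there is no explicit
heat kernel to help with this, and we will use no estimate on the Jacobian of
the flow.

We prove \eqref{Q} on every compact weighted manifold without boundary, with a
numerical constant on spheres and tori, and for non-convex potentials on $\R^d$
with a dimension-free constant. The general result is given in Section 2. Its
main step is the almost orthogonality estimate (Proposition \ref{ORT})
$$\int_0^T\!\!\int_0^T\big|\E\<u_t(X_t),u_s(X_s)\>\big|\,\d t\,\d s
\le C\int_0^{2T}tI_t\,\d t,$$
which comes from a Bismut type formula and the log-Harnack inequality.

In Section 3 we take $M=\R^d$ and show that $C$ depends on $V$ only through
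$\lambda$ and a Dini modulus $\alpha$ of $\nabla V$. For this we prove a
dimension-free form of the gradient estimate
$|\nabla P_tg|\le c\,\alpha(\sqrt t)/\sqrt t$ of \cite{HW}.

Throughout, $\|\cdot\|$ is the norm in $L^2(\P)$, and $c$ stands for a numerical
constant which may change from line to line.

\section{Cost Estimate on Weighted Manifolds}

In this section $M$ is a connected smooth submanifold of $\R^N$ without
boundary, closed as a subset and carrying the induced metric. This covers
$M=\R^d$ and, by Nash's theorem, all compact manifolds. Tangent vectors are
regarded as elements of $\R^N$.

\subsection{Assumption and main result}

Let $\sigma(x)$ be the orthogonal projection of $\R^N$ onto $T_xM$, and let
$b:=(Lx_1,\dots,Lx_N)$, which is the mean curvature vector minus $\nabla V$. The
$L$-diffusion starting at $x\in M$ solves
\begin{equation}\label{SDE}
\d Y_t^x=b(Y_t^x)\,\d t+\sqrt2\,\sigma(Y_t^x)\,\d B_t,\qquad Y_0^x=x,
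\end{equation}
where $B$ is a Brownian motion on $\R^N$. If $M=\R^d$, then $b=-\nabla V$ and
$\sigma$ is the identity. We work under the following assumption.

\begin{enumerate}
\item[{\bf(A)}] The maps $b$ and $\sigma$ are Lipschitz continuous, and there
are constants $\kappa\ge1$ and $K,\lambda>0$ with the following properties.
\item[$(A_1)$] $\rho(x,y)\le\kappa|x-y|$ for $x,y\in M$.
\item[$(A_2)$] For $x,y\in M$ and $t\in[0,K^{-1}]$,
$$\max\Big\{\big\|Y_t^x-Y_t^y-(x-y)\big\|,\
\Big\|\int_0^t\{b(Y_s^x)-b(Y_s^y)\}\,\d s\Big\|\Big\}\le\sqrt{Kt}\,|x-y|.$$
\item[$(A_3)$] $\mu(f\log f)\le\frac1{2\lambda}\mu(|\nabla f|^2/f)$ for every
smooth $f>0$ with $\mu(f)=1$.
\end{enumerate}

The Lipschitz continuity is only a qualitative requirement. It implies $(A_2)$
for some $K$, but Section 3 shows that $K$ may be much smaller than the
Lipschitz constants.

We collect some known consequences of {\bf(A)}. By $(A_3)$ we have
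$\mu\in\mathscr P_2$. The Gauss equation gives
$$\Ric_V(v,v):=(\Ric+{\rm Hess}_V)(v,v)
=-\<D_vb,v\>-\tfrac12\|D_v\sigma\|_{HS}^2,$$
where $D_v$ is the directional derivative. Hence $\Ric_V\ge-k$ for some $k\ge0$.
Under such a bound, $|\nabla P_tg|\le\e^{kt}P_t|\nabla g|$ for
$g\in C_c^\infty(M)$, see \cite{BGL}. Moreover, $\nu_t$ is the gradient flow of
the entropy and satisfies the evolution variational inequality \cite{Er,AGS2}.
In particular, for every $\nu\in\mathscr P_2$ we have $\W_2(\nu_t,\nu)\to0$ as
$t\downarrow0$, the density $f_t$ is smooth and positive, $I_t$ is locally
bounded in $t>0$, and
\begin{equation}\label{EVI}
H_t-H_s=\int_t^sI_r\,\d r\quad(0<t<s),\qquad
\int_0^\infty\e^{-kt}H_t\,\d t\le\frac12\W_2(\nu,\mu)^2.
\end{equation}
The curve $\nu_t$ solves the continuity equation with the smooth velocity field
$-u_t$, whose $L^1(\nu_t)$ norm is locally bounded in $t$. So, by
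\cite[Proposition 8.1.8]{AGS}, the ODE \eqref{ODE} with $\L_{X_1}=\nu_1$ has
almost surely a solution on $(0,\infty)$, and this solution has the marginals
$\nu_t$. Clearly,
\begin{equation}\label{LEN}
\W_2(\nu_t,\nu_s)\le\|\rho(X_t,X_s)\|\le\int_t^s\sqrt{I_r}\,\d r,\qquad 0<t<s.
\end{equation}

\begin{thm}\label{T1}
Assume {\bf(A)}. For every $\nu\in\mathscr P_2$, the limits
$X_0:=\lim_{t\downarrow0}X_t$ and $X_\infty:=\lim_{t\to\infty}X_t$ exist in
$L^2(\P)$, have laws $\nu$ and $\mu$, and satisfy
\begin{equation}\label{M1}
\|\rho(X_0,X_\infty)\|\le\Big(c\,\kappa^2+2\sqrt{K/\lambda}\Big)\W_2(\nu,\mu).
\end{equation}
If in addition $\Ric_V\ge0$, then
\begin{equation}\label{M2}
\|\rho(X_0,X_\infty)\|\le
\Big(c\,\kappa^2+\sqrt{\log^+(K/\lambda)}\Big)\W_2(\nu,\mu).
\end{equation}
\end{thm}

\begin{cor}\label{C1}
The inequality \eqref{Q} holds in each of the following cases.
\begin{enumerate}
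\item[$(1)$] $M$ is any compact connected Riemannian manifold without boundary
and $V\in C^\infty(M)$. The constant $C$ depends only on $(M,V)$.
\item[$(2)$] $M=(\mathbb S^d)^n$ with $d,n\ge1$, and $\mu$ is uniform. The
constant $C$ is numerical.
\item[$(3)$] $M=\R^d$, $\|\nabla^2V\|_{op}\le K_0$ and $(A_3)$ holds. One can
take $C=c+2\sqrt{8K_0/\lambda}$, and $C=c+\sqrt{\log^+(8K_0/\lambda)}$ if $V$ is
convex.
\end{enumerate}
\end{cor}

The next example shows that the cost in Theorem \ref{T1} cannot be replaced by
the length, and that $C$ must in general depend on $V$. We do not know whether a
numerical constant suffices whenever $\Ric_V\ge0$.

\begin{exa}\label{EX}
Let $M=\R/2\pi\mathbb Z$.

(1) Let $\mu$ be uniform and
$\nu=\{1+\vv\sum_{j=1}^n2^j\cos(2^jx)\}\mu$ with $\vv=2^{-n-2}$, so that
$\frac12\le f_t\le\frac32$. The map $x\mapsto x+\vv\sum_j\sin(2^jx)$ sends $\nu$
to $\mu$, whence $\W_2(\nu,\mu)\le\vv\sqrt n$. On the other hand,
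$I_t\ge\frac13\vv^216^j\e^{-4}$ for $t\in[4^{-j},2\cdot4^{-j}]$ and
$1\le j\le n$. Thus
$\int_0^\infty\sqrt{I_t}\,\d t\ge c\sqrt n\,\W_2(\nu,\mu)$.

(2) Fix a small $w>0$. Let $V=h\varphi+c_h$, where $0\ne\varphi\ge0$ is smooth
and supported in $[-w,w]$, $h>0$, and $c_h$ is the normalizing constant. Let
$\nu=\{1+\psi(x)-\psi(-x)\}\mu$, where $0\le\psi\le\frac12$ is smooth, is
supported in $[w,2w]$ and has integral $w/4$. Then $\W_2(\nu,\mu)^2\le cw^3$.
The total flux $j:=-\int_0^\infty\e^{-V}f_t'\,\d t$ satisfies
$j'=\e^{-V}(f_0-1)$ and $\int\e^Vj\,\d x=0$. So $j$ equals a constant $j_0$ on
$[-w,w]$ and $j_0+\e^{-c_h}w/4$ outside $[-2w,2w]$, and $j_0\to0$ as
$h\to\infty$. As the flow preserves order, $j(x)$ is the signed $\mu$-mass
between $x$ and $S(x)$. Hence $S(x)-x\to w/4$ on $[\pi/2,\pi]$, and the best
constant in \eqref{Q} is at least $cw^{-1/2}$ for large $h$.
\end{exa}

\subsection{Almost orthogonality of the velocities}

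From now on {\bf(A)} is in force. Fix $\nu\in\mathscr P_2$ and put
$$T:=\frac1{2K},\qquad \mathcal S=\mathcal S(\nu):=\int_0^{2T}tI_t\,\d t.$$
By \eqref{EVI},
\begin{equation}\label{FIN}
\mathcal S(\nu)\le\int_0^{2T}H_t\,\d t\le\frac12\e^{2kT}\W_2(\nu,\mu)^2<\infty.
\end{equation}
Let $\zeta_n\in C_c^\infty(M)$ be cut-off functions with
$0\le\zeta_n\uparrow1$ and $\|\nabla\zeta_n\|_\infty\to0$, and let
$\chi_n(r):=n\tanh(r/n)$. The functions $\zeta_m\,\chi_n(\log f_t)$ show that
\begin{equation}\label{TAN}
u_t\text{ lies in the closure of }\{\nabla g:g\in C_c^\infty(M)\}
\text{ in }L^2(\nu_t).
\end{equation}

Let $J_tv$ be the derivative of $Y_t^x$ in $x$ along $v\in T_xM$, see
\cite{Ku}. By $(A_2)$, for $t\le K^{-1}$ and $g\in C_b^1(M)$,
\begin{equation}\label{J}
\|J_tv-v\|\le\sqrt{Kt}\,|v|,\qquad
\<\nabla P_tg(x),v\>=\E\<\nabla g(Y_t^x),J_tv\>.
\end{equation}
In particular, $|\nabla P_tg|^2\le4P_t|\nabla g|^2$. As in \cite{RW}, this
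yields the log-Harnack inequality of \cite{W10}, which we state in entropy form.

\begin{lem}\label{LH}
For $t\in(0,K^{-1}]$ and $x,y\in M$,
$$\Ent\big(P_t(y,\cdot)\,|\,P_t(x,\cdot)\big)\le\frac{\rho(x,y)^2}t,\qquad
H_t\le\frac{\W_2(\nu,\mu)^2}t.$$
\end{lem}

\begin{proof}
Let $(\gamma_s)_{s\in[0,t]}$ be a minimal geodesic from $x$ to $y$, and let
$g>0$ be smooth and constant outside a compact set. With
$a_s^2:=P_s|\nabla\log P_{t-s}g|^2(\gamma_s)$, we have
$$\frac{\d}{\d s}(P_s\log P_{t-s}g)(\gamma_s)\le-a_s^2+2|\dot\gamma_s|a_s
\le\frac{\rho(x,y)^2}{t^2}.$$
So $P_t\log g(y)\le\log P_tg(x)+\rho(x,y)^2/t$. The first assertion follows from
the variational formula for the entropy, and the second from its joint
convexity.
\end{proof}

Next we show that, on average over $t$, the field $u_t$ changes little along the
diffusion during a time much shorter than $t$. For the solution $Y$ of
\eqref{SDE} with initial law $\nu$, let
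$$D(r,t):=\E|u_r(Y_r)-u_t(Y_t)|^2,\qquad 0<r\le t.$$

\begin{lem}\label{LD}
We have $I_t\le4I_r$ whenever $0<r\le t\le r+K^{-1}$, and
\begin{equation}\label{D}
\int_0^{2T}tD(at,t)\,\d t\le21\sqrt{1-a}\;\mathcal S,\qquad a\in[\tfrac12,1].
\end{equation}
\end{lem}

\begin{proof}
Put $\tau=t-r$, and let $\tilde Y$ solve \eqref{SDE} with initial law $\nu_r$.
For $g\in C_c^\infty(M)$, both $\nabla P_\tau g$ and $LP_\tau g$ are bounded,
and $\nabla f_r\in L^1(\mu)$. Integration by parts and \eqref{J} give
\begin{align*}
\nu_t(\<\nabla g,u_t\>)&=-\nu_t(Lg)=-\nu_r(LP_\tau g)\\
&=\nu_r(\<\nabla P_\tau g,u_r\>)
=\E\<\nabla g(\tilde Y_\tau),J_\tau u_r(\tilde Y_0)\>.
\end{align*}
By \eqref{TAN} we may replace $\nabla g$ by $u_t$, so
$I_t=\E\<u_t(\tilde Y_\tau),J_\tau u_r(\tilde Y_0)\>$. In view of \eqref{J},
this implies first $I_t\le4I_r$, and then
$$\E\<u_t(\tilde Y_\tau),u_r(\tilde Y_0)\>\ge I_t-\sqrt{K\tau I_rI_t}
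\ge I_t-2\sqrt{K\tau}\,I_r.$$
Therefore $D(r,t)\le I_r-I_t+4\sqrt{K\tau}\,I_r$. Take $r=at$ with $t\le2T$, so
that $K\tau\le1-a$. Since
$\int_0^{2T}tI_{at}\,\d t\le a^{-2}\mathcal S<\infty$, the left side of
\eqref{D} is at most
$$\big(a^{-2}-1+4a^{-2}\sqrt{1-a}\big)\mathcal S
\le21\sqrt{1-a}\;\mathcal S.\qedhere$$
\end{proof}

For $\vv>0$ and a continuous path $\omega:[0,\vv]\to M$, define
$$A(\omega):=\omega_0-\omega_\vv-\int_0^\vv b(\omega_r)\,\d r\in\R^N.$$
For the stationary diffusion, this is the backward martingale increment of Lyons
and Zheng \cite{LZ}. It serves as an approximate Bismut weight for $u_t$.

\begin{lem}\label{LB}
Let $0<\vv<t$, and let $Y$ solve \eqref{SDE} on $[0,\vv]$ with initial law
$\nu_{t-\vv}$. Then
$$\Big\|u_t(Y_\vv)-\frac1{2\vv}\E[A(Y)|Y_\vv]\Big\|^2\le
\bar D_\vv(t):=\frac1\vv\int_{t-\vv}^tD(r,t)\,\d r.$$
\end{lem}

\begin{proof}
Let
$N^x:=Y_\vv^x-x-\int_0^\vv b(Y_r^x)\,\d r=\sqrt2\int_0^\vv\sigma(Y_r^x)\,\d B_r$.
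For $g\in C_c^\infty(M)$, It\^o's formula for $P_{\vv-r}g(Y_r^x)$ yields
$$\E[g(Y_\vv^x)N^x]=2\int_0^\vv P_r(\nabla P_{\vv-r}g)(x)\,\d r,$$
where $P_r$ acts on each component in $\R^N$. Multiply by a bounded measurable
function $\Phi(x)$ and integrate against $\mu$. Time reversal preserves the law
of the stationary diffusion and turns $N$ into $A$, so
$$\int_Mg(x)\,\E[\Phi(Y_\vv^x)A(Y^x)]\,\mu(\d x)
=2\int_0^\vv\mu\big((P_r\Phi)\nabla P_{\vv-r}g\big)\,\d r.$$
Take $g=\zeta_nf_{t-\vv}$ and let $n\to\infty$. The left side converges since
$A(Y)\in L^2(\P)$. The right side converges since
$\nabla g\to\nabla f_{t-\vv}$ in $L^1(\mu)$ and
$|\nabla P_s\cdot|\le\e^{ks}P_s|\nabla\cdot|$. We obtain
$$\E[\Phi(Y_\vv)A(Y)]=2\int_0^\vv\nu_{t-r}(u_{t-r}P_r\Phi)\,\d r
=2\int_0^\vv\E[\Phi(Y_\vv)u_{t-r}(Y_{\vv-r})]\,\d r.$$
That is, $\E[A(Y)|Y_\vv]=2\int_0^\vv\E[u_{t-r}(Y_{\vv-r})|Y_\vv]\,\d r$, and
Jensen's inequality finishes the proof.
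\end{proof}

The following lemma is the core of the argument. It says that $u_t(X)$ can
hardly be predicted from a diffused copy of a point $X'$ near $X$, however $X'$
depends on $X$. This is why no regularity of the flow \eqref{ODE} is needed.

\begin{lem}\label{KEY}
Let $0<\vv<t$ and $\vv,\tau\in(0,K^{-1}]$. Let $X,X',Z$ be square integrable
$M$-valued random variables such that $\L_X=\nu_t$ and the conditional law of
$Z$ given $(X,X')$ is $P_\tau(X',\cdot)$. Then
$$\big\|\E[u_t(X)|Z]\big\|\le\bar D_\vv(t)^{\frac12}
+\frac{3\kappa}{\sqrt{\vv\tau}}\big\{\|X-X'\|+\W_2(\nu_{t-\vv},\L_Z)\big\}.$$
\end{lem}

\begin{proof}
(a) Let $w:=\W_2(\nu_{t-\vv},\L_Z)$, and let $(Y_0,Y_0')$ be an optimal coupling
of $\nu_{t-\vv}$ and $\L_Z$. Let $Y,Y'$ solve \eqref{SDE} on $[0,\vv]$ from
these initial values, driven by one Brownian motion independent of
$(Y_0,Y_0')$. The assertion concerns only the law of $(X,X',Z)$, and
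$\L_{Y_\vv}=\nu_t$. So we may assume that $X=Y_\vv$ and that $(X',Z)$ is
conditionally independent of $(Y,Y')$ given $X$. Then
$\E[\E[A(Y)|X]\,|\,Z]=\E[A(Y)|Z]$, and Lemma \ref{LB} implies
\begin{equation}\label{K1}
\big\|\E[u_t(X)|Z]\big\|\le\bar D_\vv(t)^{\frac12}
+\frac1{2\vv}\Big\{\|A(Y)-A(Y')\|+\big\|\E[A(Y')|Z]\big\|\Big\}.
\end{equation}
By $(A_2)$ and $K\le\tau^{-1}$,
\begin{equation}\label{K2}
\|A(Y)-A(Y')\|\le2w\sqrt{\vv/\tau},\qquad\|X'-Y_\vv'\|\le\|X-X'\|+2w.
\end{equation}

(b) Let $\Q$ be the law of $(Y',Z)$. Let $\Q^0$ be the law of
$((Y^\mu_r)_{r\in[0,\vv]},Y^\mu_{\vv+\tau})$, where $Y^\mu$ is the stationary
diffusion. The relative entropy of the first marginals is $\Ent(\L_Z|\mu)$,
because $\L_{Y_0'}=\L_Z$. It is finite by Lemma \ref{LH}. The conditional law of
$Z$ given $Y'$ is $\E[P_\tau(X',\cdot)|Y']$. By the chain rule and the convexity
of the entropy, together with Lemma \ref{LH} and $(A_1)$,
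$$\Ent(\Q|\Q^0)\le\Ent(\L_Z|\mu)+\frac{\kappa^2}\tau\|X'-Y_\vv'\|^2.$$
The second marginals have the same relative entropy $\Ent(\L_Z|\mu)$. Let $\Q_z$
and $\Q_z^0$ be the conditional laws of the path when the second variable equals
$z$. Applying the chain rule in the opposite order, we get
\begin{equation}\label{K3}
\int_M\Ent(\Q_z|\Q_z^0)\,\L_Z(\d z)\le\frac{\kappa^2}\tau\|X'-Y_\vv'\|^2.
\end{equation}

(c) By reversibility, we may take $\Q_z^0$ to be the law of
$(Y^z_{\tau+\vv-r})_{r\in[0,\vv]}$. Under this law, $A$ is distributed as
$\sqrt2\int_\tau^{\tau+\vv}\sigma(Y_r^z)\,\d B_r$. Since $\sigma$ is a
projection, $\Q_z^0(\e^{\<v,A\>})\le\e^{\vv|v|^2}$ for all $v\in\R^N$. As in
\cite{BG}, the entropy inequality gives
$\<v,\Q_z(A)\>\le\Ent(\Q_z|\Q_z^0)+\vv|v|^2$, and optimizing in $v$ we find
$|\Q_z(A)|^2\le4\vv\,\Ent(\Q_z|\Q_z^0)$. Thus \eqref{K3} yields
$$\big\|\E[A(Y')|Z]\big\|\le2\kappa\sqrt{\vv/\tau}\,\|X'-Y_\vv'\|.$$
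Substituting this and \eqref{K2} into \eqref{K1} proves the lemma.
\end{proof}

\begin{prp}\label{ORT}
Let $U$ be either the solution $X$ of \eqref{ODE}, or the solution $Y$ of
\eqref{SDE} with initial law $\nu$. Let
$R(t,s):=|\E\<u_t(U_t),u_s(U_s)\>|$. Then
$$\int_0^T\!\!\int_0^TR(t,s)\,\d t\,\d s\le c\,\kappa\,\mathcal S.$$
\end{prp}

\begin{proof}
By symmetry and the substitution $t=qs$, the double integral equals
$$2\int_0^1\frac{F(q)}q\,\d q,\qquad F(q):=\int_0^Tqs\,R(qs,s)\,\d s.$$
Since $R(t,s)\le\sqrt{I_tI_s}$, the Cauchy--Schwarz inequality gives
$F\le\mathcal S$. So it remains to consider $q\le\frac12$. For $s\in(0,T]$ set
$$t:=qs,\qquad\eta:=\tfrac12q^{\frac14},\qquad\vv:=\eta t,\qquad
\delta(s):=\int_{t/2}^{2s}\sqrt{I_r}\,\d r.$$
We claim that
\begin{equation}\label{R}
R(t,s)\le\sqrt{I_t\,D(s,s+\eta s)}
+2\sqrt{I_s}\Big\{\bar D_\vv(t)^{\frac12}
+\frac{6\kappa\,\delta(s)}{\eta\sqrt{ts}}\Big\}.
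\end{equation}

If $U=X$, take $\tau=\eta s$ and let $Z$ have conditional law
$P_\tau(X_s,\cdot)$ given $(X_t,X_s)$. Then $\L_Z=\nu_{s+\tau}$ and
$\|u_s(X_s)-u_{s+\tau}(Z)\|^2=D(s,s+\tau)$, so that
$$R(t,s)\le\sqrt{I_t\,D(s,s+\tau)}
+\sqrt{I_{s+\tau}}\,\big\|\E[u_t(X_t)|Z]\big\|.$$
We have $I_{s+\tau}\le4I_s$ by Lemma \ref{LD}. By \eqref{LEN}, both
$\|X_t-X_s\|$ and $\W_2(\nu_{t-\vv},\nu_{s+\tau})$ are at most $\delta(s)$. So
\eqref{R} follows from Lemma \ref{KEY} applied to $(X_t,X_s,Z)$.

If $U=Y$, then $R(t,s)\le\sqrt{I_s}\,\|\E[u_t(Y_t)|Y_s]\|$. Here \eqref{R}
follows from Lemma \ref{KEY} applied to $(Y_t,Y_t,Y_s)$ with
$\tau=s-t\ge\eta s$.

Let $|\cdot|_*$ be the norm in $L^2((0,T),\d s/s)$, and recall that $t=qs$. Then
$$\big|t\sqrt{I_t}\big|_*\le\sqrt{\mathcal S},\qquad
\big|s\sqrt{I_s}\big|_*\le\sqrt{\mathcal S}.$$
Since $(1+\eta)^{-1}\ge1-\eta$ and
$\bar D_\vv(t)=\eta^{-1}\int_{1-\eta}^1D(at,t)\,\d a$, we deduce from \eqref{D}
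that
$$\big|s\,D(s,s+\eta s)^{\frac12}\big|_*^2\le21\sqrt\eta\,\mathcal S,\qquad
\big|t\,\bar D_\vv(t)^{\frac12}\big|_*^2\le21\sqrt\eta\,\mathcal S.$$
Finally, $\delta(s)=\int_{q/2}^2as\sqrt{I_{as}}\,\frac{\d a}a$, so Minkowski's
inequality gives $|\delta|_*\le\sqrt{\mathcal S}\log\frac4q$. Multiply \eqref{R}
by $ts$ and integrate against $\d s/s$. By the Cauchy--Schwarz inequality,
$$F(q)\le\Big\{3\sqrt{21}\,\eta^{\frac14}
+\frac{12\kappa\sqrt q}\eta\log\frac4q\Big\}\mathcal S
\le c\,\kappa\,q^{\frac1{16}}\mathcal S.$$
This bound is integrable with respect to $\d q/q$ on $(0,\frac12]$.
\end{proof}

\subsection{Proofs of Theorem \ref{T1} and Corollary \ref{C1}}

The bound \eqref{FIN} on $\mathcal S$ involves the curvature, while the bound on
$H_t$ in Lemma \ref{LH} is not integrable at $t=0$. To obtain a curvature-free
estimate, we differentiate along an interpolation of the initial laws, as in the
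proof of \cite[Lemma 2.6]{HW}, and use Proposition \ref{ORT} for $U=Y$.

\begin{lem}\label{LS}
For every $\nu\in\mathscr P_2$, we have
$\mathcal S(\nu)\le c\,\kappa\,\W_2(\nu,\mu)^2$.
\end{lem}

\begin{proof}
Let $W:=\W_2(\nu,\mu)$. Let $(\gamma_\theta)_{\theta\in[0,1]}$ be a random
minimal geodesic, independent of $B$, whose end points form an optimal coupling
of $\mu$ and $\nu$. Then $\|\dot\gamma_\theta\|=W$, and
$\nu^\theta:=\L_{\gamma_\theta}$ satisfies $\W_2(\nu^\theta,\mu)\le W$. We mark
by a superscript $\theta$ the objects attached to $\nu^\theta$, and let
$Y^\theta$ solve \eqref{SDE} from $\gamma_\theta$, with derivative flow
$J^\theta$. By \eqref{FIN},
$\mathcal S^*:=\sup_\theta\mathcal S(\nu^\theta)<\infty$.

Fix $t\le T$ such that $\int_0^1(I_t^\theta)^{1/2}\d\theta<\infty$, which is the
case for almost every $t$. We have $f_t^\theta(y)=\E[p_t(\gamma_\theta,y)]$,
where $p_t$ is the heat kernel with respect to $\mu$. Lemma \ref{LH} and
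Pinsker's inequality give
$\int_M|\<\nabla_xp_t(x,y),v\>|\,\mu(\d y)\le\sqrt{2/t}\,|v|$. By Fubini's
theorem, $\theta\mapsto f_t^\theta(y)$ is therefore absolutely continuous for
almost every $y$, with derivative in $L^1(\d\theta\times\mu)$. By \eqref{J},
$$\mu(g\,\partial_\theta f_t^\theta)
=\E\<\nabla g(Y_t^\theta),J_t^\theta\dot\gamma_\theta\>,
\qquad g\in C_c^\infty(M).$$
Using the cut-off functions, this extends to $g=\chi_n(\log f_t^\theta)$. Let
$\phi_n(r):=\int_1^r\chi_n(\log a)\,\d a$. Since $f_t^0=1$, we obtain
$$\mu(\phi_n(f_t^\theta))=\int_0^\theta
\E\Big[\chi_n'\big(\log f_t^a(Y_t^a)\big)\,
\<u_t^a(Y_t^a),J_t^a\dot\gamma_a\>\Big]\d a.$$
As $n\to\infty$, we have $0\le\phi_n(r)\uparrow r\log r-r+1$ and
$0\le\chi_n'\uparrow1$. Hence
$$H_t^\theta=\int_0^\theta\E\<u_t^a(Y_t^a),J_t^a\dot\gamma_a\>\,\d a.$$
Write $J_t^a\dot\gamma_a=\dot\gamma_a+(J_t^a\dot\gamma_a-\dot\gamma_a)$, and
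integrate over $t\in[t_0,T]$ for some $t_0>0$. By \eqref{J} and Proposition
\ref{ORT},
$$\int_{t_0}^TH_t^\theta\,\d t\le W\sup_{a\in[0,1]}
\Big\{\Big\|\int_{t_0}^Tu_t^a(Y_t^a)\,\d t\Big\|
+\int_0^T\sqrt{KtI_t^a}\,\d t\Big\}\le cW\sqrt{\kappa\mathcal S^*}.$$
Lemma \ref{LH} gives $\int_T^{2T}H_t^\theta\,\d t\le W^2$. Letting
$t_0\downarrow0$ and using the first inequality in \eqref{FIN}, we arrive at
$\mathcal S^*\le cW\sqrt{\kappa\mathcal S^*}+W^2$. As $\mathcal S^*$ is finite,
the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $W:=\W_2(\nu,\mu)$. For $0<t_0<t_1\le T$, \eqref{ODE} implies
$$\|X_{t_0}-X_{t_1}\|^2\le\int_{t_0}^{t_1}\!\!\int_{t_0}^{t_1}R(t,s)\,\d t\,\d s.$$
By Proposition \ref{ORT}, $R$ is integrable on $(0,T)^2$. So $X_t$ converges in
$L^2(\P)$ as $t\downarrow0$, and the limit has law $\nu$. Combining the
proposition with $(A_1)$ and Lemma \ref{LS}, we get
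\begin{equation}\label{SH}
\|\rho(X_0,X_T)\|\le\kappa\sqrt{c\kappa\mathcal S}\le c\,\kappa^2W.
\end{equation}

For large times we follow \cite{OV}. By $(A_3)$ and \eqref{EVI}, we have
$H_t\to0$, and $\sqrt{I_t}\le-\frac{\d}{\d t}\sqrt{2H_t/\lambda}$ for almost
every $t$. Therefore
\begin{equation}\label{LO}
\int_s^\infty\sqrt{I_t}\,\d t\le\sqrt{2H_s/\lambda},\qquad s>0.
\end{equation}
By \eqref{LEN}, the limit $X_\infty$ exists in $L^2(\P)$, and its law is $\mu$.
Since $H_T\le2KW^2$ by Lemma \ref{LH}, \eqref{M1} follows from \eqref{SH} and
\eqref{LO} with $s=T$.

If $\Ric_V\ge0$, then \eqref{EVI} holds with $k=0$, so that
$\int_0^\infty tI_t\,\d t\le\frac12W^2$ and $H_s\le W^2/(2s)$. For
$s:=\max\{T,(2\lambda)^{-1}\}$, the Cauchy--Schwarz inequality and \eqref{LO}
give
$$\int_T^s\sqrt{I_t}\,\d t\le W\sqrt{\log^+(K/\lambda)},\qquad
\int_s^\infty\sqrt{I_t}\,\d t\le\sqrt2\,W.$$
Together with \eqref{SH} and \eqref{LEN}, this proves \eqref{M2}.
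\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Suppose that for all $x,y\in M$,
\begin{equation}\label{LIP}
|b(x)-b(y)|\le K_0|x-y|,\qquad
\|\sigma(x)-\sigma(y)\|_{HS}^2\le K_0|x-y|^2.
\end{equation}
For $t\le(8K_0)^{-1}$, It\^o's formula gives
$\E|Y_t^x-Y_t^y|^2\le\e^{4K_0t}|x-y|^2\le2|x-y|^2$. So the drift part and the
martingale part of $Y_t^x-Y_t^y-(x-y)$ have norms at most
$\frac12\sqrt{K_0t}\,|x-y|$ and $2\sqrt{K_0t}\,|x-y|$, respectively. Thus
$(A_2)$ holds with $K=8K_0$, and (3) follows from Theorem \ref{T1}.

In case (1), fix a smooth isometric embedding. Then $(A_1)$ and \eqref{LIP} hold
by compactness, and $(A_3)$ is classical, see \cite{BGL}.

On the unit sphere $\mathbb S^d$ we have $b(x)=-dx$ and
$\sigma(x)={\rm Id}-xx^*$. So we may take $K_0=\max\{d,2\}$ and $\kappa=\pi/2$,
while $\lambda=d$ by \cite[Section 5.7]{BGL}. These three constants are
unchanged under taking products, and $K/\lambda\le16$. This proves (2).
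\end{proof}

\section{Potentials with Dini Continuous Gradient}

We now take $M=\R^d$, and replace the Hessian bound in Corollary \ref{C1}(3) by
a modulus of continuity of $\nabla V$.

\subsection{Main result}

\begin{enumerate}
\item[{\bf(B)}] $V\in C^\infty(\R^d)$ has bounded Hessian and satisfies $(A_3)$.
Moreover,
$$|\nabla V(x)-\nabla V(y)|\le\alpha(|x-y|),\qquad x,y\in\R^d,$$
for an increasing concave function $\alpha$ on $[0,\infty)$ with $\alpha(0)=0$
and
$$\tilde\alpha(r):=\int_0^r\frac{\alpha(s)}s\,\d s<\infty,\qquad r>0.$$
\end{enumerate}

Smoothness and the boundedness of the Hessian ensure that \eqref{ODE} is a
classical ODE and justify the computations. They do not enter the estimate.

\begin{thm}\label{T2}
Assume {\bf(B)}, and let $r_0>0$ satisfy $r_0\,\tilde\alpha(r_0)\le10^{-3}$.
Then
$$\|X_0-X_\infty\|\le\Big(c+\frac2{r_0\sqrt\lambda}\Big)\W_2(\nu,\mu),
\qquad\nu\in\mathscr P_2.$$
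\end{thm}

\begin{exa}
Let $V(x)=\frac12|x|^2+U(x)+{\rm const}$, where $U$ is smooth with bounded
Hessian, $\sup U-\inf U\le a$, and
$|\nabla U(x)-\nabla U(y)|\le a|x-y|^\beta$ for some $a>0$ and
$\beta\in(0,1)$. By the Holley--Stroock lemma \cite{BGL}, {\bf(B)} holds with
$\lambda=\e^{-a}$ and $\alpha(r)=r+ar^\beta$. So \eqref{Q} holds with a constant
depending only on $(a,\beta)$, although neither $d$ nor the negative part of
$\nabla^2V$ is bounded over this class.
\end{exa}

\subsection{Proof of Theorem \ref{T2}}

By Theorem \ref{T1} with $\kappa=1$, it suffices to verify $(A_2)$ for
$K=r_0^{-2}$. We begin with a variant of \cite[Lemma 2.4(2)]{HW}. As there, the
gradient is bounded by a variance. To avoid the dimension, we then estimate the
variance by a Poincar\'e inequality instead of by the moments of the diffusion.

\begin{lem}\label{GR}
Let $t>0$, and suppose that $\|J_sv\|\le2|v|$ for all $s\le t$, all
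$v\in\R^d$ and all starting points. If $g$ is smooth and Lipschitz with
$|g(x)-g(y)|\le\alpha(|x-y|)$, then
$$|\nabla P_tg|\le\frac{5\,\alpha(\sqrt t)}{\sqrt t}.$$
\end{lem}

\begin{proof}
For a smooth Lipschitz function $h$, the hypothesis gives
$|\nabla P_sh|^2\le4P_s|\nabla h|^2$ for $s\le t$. Since
$P_th^2-(P_th)^2=2\int_0^tP_s|\nabla P_{t-s}h|^2\,\d s$, we obtain
\begin{equation}\label{PI}
\frac t2|\nabla P_th|^2\le P_th^2-(P_th)^2\le8t\,\|\nabla h\|_\infty^2.
\end{equation}
By mollification, the second inequality holds for every Lipschitz $h$. Let
$a:=\alpha(\sqrt t)$. By concavity, $\alpha(r)\le a(1+r/\sqrt t)$. So the
function
$$h(x):=\inf_y\big\{g(y)+a|x-y|/\sqrt t\big\}$$
is $(a/\sqrt t)$-Lipschitz and satisfies $0\le g-h\le a$. Consequently,
$$\big\{P_tg^2-(P_tg)^2\big\}^{\frac12}\le\big(\sqrt8+\tfrac12\big)a.$$
It remains to apply the first inequality in \eqref{PI} to $g$.
\end{proof}

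\begin{proof}[Proof of Theorem \ref{T2}]
Let $K:=r_0^{-2}$. Taking suprema over all starting points and unit vectors $v$,
define
$$m(t):=\sup|\E[J_tv]-v|,\qquad w(t):=\sup\|J_tv-\E[J_tv]\|.$$
Since $\frac{\d}{\d t}J_t=-\nabla^2V(Y_t)J_t$ and the Hessian is bounded, $m$
and $w$ are continuous, and both are $O(t)$ as $t\downarrow0$. Hence
$$t_*:=\sup\big\{t\le K^{-1}:\ m(s)+w(s)\le\sqrt{Ks}\ \text{ for all }s\le t\big\}
>0.$$
We will show that $t_*=K^{-1}$.

(a) For $t\le t_*$ we have $\|J_tv\|\le(1+\sqrt{Kt})|v|\le2|v|$. Moreover,
$\E[J_tv]-v=\int_0^t\nabla_vP_sb\,\d s$. Applying Lemma \ref{GR} to
$g=\<e,b\>$ for unit vectors $e$, we find
\begin{equation}\label{MM}
m(t)\le10\sqrt t\,\alpha(\sqrt t),\qquad t\le t_*.
\end{equation}

(b) We estimate $w$ by a dyadic recursion, in the spirit of stochastic sewing
\cite{Le}. Let $2t\le t_*$ and $|v|=1$. By the Markov property, conditionally on
the path up to time $t$, the vector $J_{2t}v$ has variance at most
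$w(t)^2|J_tv|^2$, and its mean lies within $m(t)|J_tv|$ of $J_tv$. The law of
total variance gives
$$w(2t)^2\le(1+\sqrt{Kt})^2w(t)^2+\{w(t)+2m(t)\}^2.$$
Hence $w(2t)\le\sqrt2\,(1+\sqrt{Kt})\,w(t)+2m(t)$, and by \eqref{MM},
$$\frac{w(2t)}{\sqrt{2t}}\le(1+\sqrt{Kt})\frac{w(t)}{\sqrt t}
+15\,\alpha(\sqrt t).$$
We iterate this inequality, using that $w(t)/\sqrt t\to0$ as $t\downarrow0$ and
$\prod_{j\ge1}(1+2^{-j/2})<12$. For $t\le t_*$, this yields
\begin{equation}\label{WW}
\frac{w(t)}{\sqrt t}\le180\sum_{j\ge1}\alpha(2^{-j/2}\sqrt t)
\le\frac{180}{\log\sqrt2}\,\tilde\alpha(\sqrt t)\le520\,\tilde\alpha(r_0).
\end{equation}

(c) By concavity, $\alpha\le\tilde\alpha$. So \eqref{MM}, \eqref{WW} and the
choice of $r_0$ imply
$$m(t)+w(t)\le530\sqrt t\,\tilde\alpha(r_0)\le0.53\sqrt{Kt},\qquad t\le t_*.$$
By continuity, this forces $t_*=K^{-1}$. Thus $\|J_tv-v\|\le\sqrt{Kt}\,|v|$ for
$t\le K^{-1}$. Integrating along the segment from $y$ to $x$, we get
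$$\|Y_t^x-Y_t^y-(x-y)\|\le\sqrt{Kt}\,|x-y|.$$
As the noise is additive, the two norms in $(A_2)$ coincide. Therefore $(A_2)$
holds with $K=r_0^{-2}$, and the theorem follows from \eqref{M1}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient Flows in Metric
Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{AGS2} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Metric measure spaces
with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014),
1405--1490.

\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux, \emph{Analysis and Geometry of
Markov Diffusion Operators}, Springer, 2014.

\bibitem{BG} S. G. Bobkov, F. G\"otze, \emph{Exponential integrability and
transportation cost related to logarithmic Sobolev inequalities}, J. Funct.
Anal. 163 (1999), 1--28.

\bibitem{CEP} S. Chewi, K. Eichinger, A.-A. Pooladian, \emph{Near-Lipschitz
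stability of the Kim--Milman flow map}, arXiv:2606.23383.

\bibitem{Er} M. Erbar, \emph{The heat equation on manifolds as a gradient flow
in the Wasserstein space}, Ann. Inst. Henri Poincar\'e Probab. Stat. 46 (2010),
1--23.

\bibitem{FMS} M. Fathi, D. Mikulincer, Y. Shenfeld, \emph{Transportation onto
log-Lipschitz perturbations}, Calc. Var. Partial Differential Equations 63
(2024).

\bibitem{GN} M. T. Gastner, M. E. J. Newman, \emph{Diffusion-based method for
producing density-equalizing maps}, Proc. Natl. Acad. Sci. USA 101 (2004),
7499--7504.

\bibitem{HW} X. Huang, F.-Y. Wang, \emph{Log-Harnack inequality and Bismut
formula for McKean-Vlasov SDEs with singularities in all variables}, arXiv
preprint, 2022.

\bibitem{KRCO} V. Khrulkov, G. Ryzhakov, A. Chertkov, I. Oseledets,
\emph{Understanding DDPM latent codes through optimal transport}, ICLR, 2023.

\bibitem{KM} Y.-H. Kim, E. Milman, \emph{A generalization of Caffarelli's
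contraction theorem via (reverse) heat flow}, Math. Ann. 354 (2012), 827--862.

\bibitem{Ku} H. Kunita, \emph{Stochastic Flows and Stochastic Differential
Equations}, Cambridge University Press, 1990.

\bibitem{LS} H. Lavenant, F. Santambrogio, \emph{The flow map of the
Fokker--Planck equation does not provide optimal transport}, Appl. Math. Lett.
133 (2022), 108225.

\bibitem{Le} K. L\^e, \emph{A stochastic sewing lemma and applications},
Electron. J. Probab. 25 (2020).

\bibitem{LZ} T. J. Lyons, W. Zheng, \emph{A crossing estimate for the canonical
process on a Dirichlet space and a tightness result}, Ast\'erisque 157--158
(1988), 249--271.

\bibitem{MS} D. Mikulincer, Y. Shenfeld, \emph{On the Lipschitz properties of
transportation along heat flows}, in: Geometric Aspects of Functional Analysis,
Lecture Notes in Math. 2327, Springer, 2023.

\bibitem{OV} F. Otto, C. Villani, \emph{Generalization of an inequality by
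Talagrand and links with the logarithmic Sobolev inequality}, J. Funct. Anal.
173 (2000), 361--400.

\bibitem{RW} M. R\"ockner, F.-Y. Wang, \emph{Log-Harnack inequality for
stochastic differential equations in Hilbert spaces and its consequences},
Infin. Dimens. Anal. Quantum Probab. Relat. Top. 13 (2010), 27--37.

\bibitem{Song} Y. Song, J. Sohl-Dickstein, D. P. Kingma, A. Kumar, S. Ermon,
B. Poole, \emph{Score-based generative modeling through stochastic differential
equations}, ICLR, 2021.

\bibitem{Ta} A. Tanana, \emph{Comparison of transport map generated by heat flow
interpolation and the optimal transport Brenier map}, Commun. Contemp. Math. 23
(2021), 2050025.

\bibitem{W10} F.-Y. Wang, \emph{Harnack inequalities on manifolds with boundary
and applications}, J. Math. Pures Appl. 94 (2010), 304--321.

\end{thebibliography}
\end{document}
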